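\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Alg}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title{Commutators and loops on finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu, Rogers and Teplyaev that a
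resistance form on a finitely ramified fractal defines a Fredholm module, which
is trivial exactly when the fractal is a tree. Both assertions are read off from
one formula: the commutator with the indicator function of a cell has rank equal
to twice the number of independent loops that leave the cell and return to it.
The proof rests on the Leibniz rule and connectedness. It uses no cell energies,
normal derivatives or multiscale decomposition, and it shows that one hypothesis
of the original theorem can be dropped.
\end{abstract}

\subjclass[2020]{28A80, 31C25, 46L87, 54F50}
\keywords{Fredholm module, derivation, resistance form, dendrite.}

\maketitle
\tableofcontents

\section{Introduction}

Take the derivative of a function $u$ on the circle and set it to zero outside an
arc with endpoints $x$ and $y$. The result is again a derivative precisely when
$u(x)=u(y)$. On an interval the same operation always produces a derivative. Thus
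a loop can be detected by cutting off derivatives.

Cipriani and Sauvageot~\cite{CS03} associate to a Dirichlet form a derivation
$\partial$ with values in a Hilbert module $\Hil$, so this test also makes sense
on fractals. Let $P$ project onto the closure of the range of $\partial$ and let
$F=P-P^\perp$. They proved in~\cite{CS09} that $(\Hil,F)$ is a Fredholm module
for regular harmonic structures on p.c.f.\ self-similar sets. Ionescu, Rogers and
Teplyaev~\cite[Theorems~5.14 and~5.16]{IRT} extended this to resistance forms on
finitely ramified sets $X$, and showed that the module is non-trivial, and
$P^\perp\Hil\neq0$, if and only if $X$ is not a tree.

The purpose of this paper is to give a simpler proof of their theorem
(Theorem~\ref{thm-main}). For a cell $C$, let $Y$ range over the components of the
union of the other cells of the same level. We show that $\one_C\partial u$ lies
in $P\Hil$ exactly when $u$ is constant on each of the finite sets $C\cap Y$, and
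consequently
\[
  \rank\,[F,\one_C]=2\sum_Y\bigl(|C\cap Y|-1\bigr).
\]
The module is Fredholm because these ranks are finite, and it is trivial exactly
on trees because that is when they all vanish. No self-similarity is assumed, and
the resistance metric need not be bounded or induce the topology of $X$. The
hypothesis in~\cite{IRT} that the energy of every cell is irreducible is not
needed.

The proof in~\cite{IRT} goes through a structure theory for $\Hil$. Piecewise
harmonic $1$-forms are normed by cell energies, their projections are described by
normal derivatives and the Gauss--Green formula, and dimension counts lead to an
orthogonal decomposition into Dirichlet and Neumann pieces over all cells of all
levels. Compactness comes from this decomposition, and non-triviality from
constructing a harmonic $1$-form around a cycle of cells. We use none of these
steps. The related criterion of Hinz and Teplyaev~\cite{HT}, in terms of \v{C}ech
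cohomology, covers infinitely ramified spaces under additional hypotheses; it
relies on potential theory and a density theorem for locally harmonic forms. In
our argument the Hodge decomposition is a by-product
(Corollary~\ref{cor-hodge}) rather than a prerequisite.

Two devices are taken from~\cite{IRT}: extending a function from a cell by
constants, which is done there for trees just before Lemma~5.9, and approximating
a multiplier by step functions. Lemma~\ref{lem-local} is a special case of the
energy image density theorem of Bouleau and Hirsch~\cite{BH}, and its proof adapts
theirs. Hinz and Rogers~\cite[remark after Assumption~5.7]{HR} note that a version
of Lemma~\ref{lem-const} holds on finitely ramified sets; here it is deduced from
the Leibniz rule. The count of loops is the usual Mayer--Vietoris one, but we are
not aware of an earlier appearance of the rank formula.

\section{Background}\label{sec-background}

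This section contains only what is required to state the theorem. All functions
are real valued unless indicated otherwise.

\subsection*{Cell structures}
Let $X$ be a continuum, that is, a non-empty compact connected metric space. For
each $n\geq1$ we are given a finite cover of $X$ by at least two subcontinua,
called $n$-cells, and a finite set $V_n\subset X$, such that $V_n\subset V_{n+1}$
and
\begin{itemize}
\item[(C1)] distinct $n$-cells meet only at points of $V_n$;
\item[(C2)] each $n$-cell is a union of $(n+1)$-cells, and each $(n+1)$-cell lies
in an $n$-cell;
\item[(C3)] the largest diameter of an $n$-cell tends to $0$ as $n\to\infty$.
\end{itemize}
The finitely ramified cell structures of~\cite{T08}
and~\cite[Definition~2.14]{IRT} have these properties. (There, strictly decreasing
sequences of cells shrink to points, which gives (C3) by K\"onig's lemma.) Since
$X$ is connected, every $n$-cell contains a point of $V_n$, so
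$V_*=\bigcup_nV_n$ is dense in $X$.

A \emph{tree}, or dendrite, is a locally connected continuum containing no simple
closed curve.

\subsection*{Resistance forms}
Let $(\E,\sF)$ be a resistance form on $V_*$ in the sense of Kigami. We use the
following basic properties~\cite{Ki01,Ki03}.
\begin{itemize}
\item[(R1)] There are conductances $c^n_{xy}=c^n_{yx}\geq0$ such that the forms
\[
  \E_n(u)=\frac12\sum_{x,y\in V_n}c^n_{xy}\bigl(u(x)-u(y)\bigr)^2
\]
increase to $\E(u)$, and $\sF$ consists of the functions for which this limit is
finite. Only constants have zero energy.
\item[(R2)] A function on $V_n$ has a unique extension $h\in\sF$ such that
$\E(h,w)=0$ for all $w\in\sF$ vanishing on $V_n$. It satisfies $\E(h)=\E_n(h)$.
\end{itemize}
The functions $h$ in (R2) are called $n$-harmonic, and they form a finite
dimensional space $H_n$. If $u\in\sF$ and $h_n\in H_n$ agrees with $u$ on $V_n$,
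then $\E(u-h_n)=\E(u)-\E_n(u)\to0$.

\begin{assumption}\label{assump}
For every $n$,
\begin{enumerate}
\item $c^n_{xy}=0$ unless $x$ and $y$ lie in a common $n$-cell;
\item $n$-harmonic functions extend continuously to $X$.
\end{enumerate}
\end{assumption}

Both conditions are in force in~\cite{IRT}. The first expresses that $\E_n$ is a
sum of forms on the $n$-cells, and the second is Assumption~2.15(2) of that paper.
We do not impose its Assumption~2.15(1), the irreducibility of the summands.

\subsection*{The derivation and the Fredholm module}
Let $\Alg$ be the algebra of continuous functions on $X$ whose restriction to
$V_*$ is in $\sF$. It contains every $H_n$, and is dense in $\sF$ for the energy
and in $C(X)$ for the uniform norm. For $u,v\in\Alg$ the energy measure
$\nu_{u,v}$ is the finite signed Borel measure on $X$ with
\begin{equation}\label{eq-measure}
  2\int f\,d\nu_{u,v}=\E(uf,v)+\E(vf,u)-\E(uv,f),\qquad f\in\Alg.
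\end{equation}
One has $\nu_{u,u}\geq0$ and $d\nu_{uv,w}=u\,d\nu_{v,w}+v\,d\nu_{u,w}$. These
facts are standard~\cite{LeJan,FOT,T08}; for convenience they are checked in
Appendix~\ref{app}.

The Hilbert space $\Hil$ of~\cite{CS03} is generated by elements
$f\partial u=u\otimes f$, with $u\in\Alg$ and $f$ a bounded Borel function, and
has inner product
\[
  \langle f\partial u,g\partial v\rangle=\int fg\,d\nu_{u,v}.
\]
The elements with $f\in\Alg$ already span a dense subspace. A bounded Borel
function $a$ acts by $a(f\partial u)=(af)\partial u$ as a self-adjoint operator of
norm at most $\sup|a|$, and
\begin{equation}\label{eq-derivation}
  \langle\partial u,\partial v\rangle=\E(u,v),\qquad
  \partial(uv)=u\,\partial v+v\,\partial u .
\end{equation}
In particular $\partial(p(u))=p'(u)\,\partial u$ for every polynomial $p$.

Let $P$ be the orthogonal projection onto the closure of $\partial\Alg$, and set
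$P^\perp=I-P$ and $F=P-P^\perp$. Allowing all bounded functions of finite energy,
as in~\cite{IRT}, gives the same $\Hil$ and $P$, because $\Alg$ is dense in energy
and $\|f\partial u\|\leq\sup|f|\,\E(u)^{1/2}$.

\begin{definition}
The pair $(\Hil,F)$ is a \emph{Fredholm module} over $C(X)$ if $[F,a]$ is compact
for every $a\in C(X)$. It is \emph{trivial} if all these commutators are zero.
\end{definition}

\section{Commutators with cells and non-triviality of the Fredholm module}

\subsection*{Cutting and pasting}
We need to know that functions can be pasted along cells, and that a function is
constant on a cell exactly when its derivative vanishes there.

\begin{lemma}\label{lem-local}
If $u\in\Alg$ is constant on a Borel set $A$, then $\one_A\partial u=0$.
\end{lemma}

\begin{proof}
We may assume $u=0$ on $A$ and $|u|\leq1$. Put $p_k(t)=t(1-t^2)^k$ and
$w_k=p_k(u)$. On $[-1,1]$ we have $|p_k'|\leq2$ and $p_k'\to\one_{\{0\}}$
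pointwise, so $\partial w_k=p_k'(u)\partial u\to\one_{\{u=0\}}\partial u$ by
dominated convergence. In particular $(w_k)$ is Cauchy in energy. As $w_l\to0$
pointwise,
\[
  \E(w_k)=\sup_n\lim_{l\to\infty}\E_n(w_k-w_l)
  \leq\sup_{l\geq k}\E(w_k-w_l)\longrightarrow0 .
\]
Hence $\one_{\{u=0\}}\partial u=0$, and we multiply by $\one_A$.
\end{proof}

Taking $A$ to be a point, we see that the values of a multiplier on a finite set
do not affect its action on $\Hil$. By (C1), the operators $\one_C$, with $C$ an
$n$-cell, are therefore mutually orthogonal projections with sum $I$.

\begin{lemma}\label{lem-paste}
If $v:X\to\mathbb R$ agrees on each $n$-cell $C$ with some $u_C\in\Alg$, then
$v\in\Alg$ and $\partial v=\sum_C\one_C\partial u_C$.
\end{lemma}

\begin{proof}
The $n$-cells form a finite closed cover, so $v$ is continuous. If $m\geq n$ and
$c^m_{xy}>0$ then $x$ and $y$ lie in a common $n$-cell, so
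$\E_m(v)\leq\sum_C\E(u_C)$. Thus $v\in\Alg$. Lemma~\ref{lem-local} gives
$\one_C\partial v=\one_C\partial u_C$, and we sum over $C$.
\end{proof}

For example, pasting $w$ on an $n$-cell $C$ with $0$ on the others gives
\begin{equation}\label{eq-cut}
  \one_Cw\in\Alg\quad\text{and}\quad\partial(\one_Cw)=\one_C\partial w
  \qquad\text{whenever $w\in\Alg$ vanishes on $V_n$.}
\end{equation}

\begin{lemma}\label{lem-const}
If $C$ is an $n$-cell, $u\in\Alg$ and $\one_C\partial u=0$, then $u$ is constant
on $C$.
\end{lemma}

\begin{proof}
Let $p(t)=\prod_{x\in V_n}(t-u(x))$. By~\eqref{eq-cut},
$\partial(\one_Cp(u))=p'(u)\one_C\partial u=0$. So $\one_Cp(u)$ is constant, and
it is zero because it vanishes on $V_n$. The connected set $u(C)$ therefore
consists of roots of $p$, and is a single point.
\end{proof}

\subsection*{The commutator with a cell}
Fix an $n$-cell $C$ and let $D$ be the union of the other $n$-cells. The set $D$
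has finitely many components $Y$, each a union of $n$-cells. Each $C\cap Y$ is
contained in $V_n$, and is non-empty because $X$ is connected. Define
\[
  \ell(C)=\sum_Y\bigl(|C\cap Y|-1\bigr).
\]

\begin{proposition}\label{prop-rank}
For $u\in\Alg$, we have $\one_C\partial u\in P\Hil$ if and only if $u$ is constant
on each of the sets $C\cap Y$. Consequently $\rank\,[F,\one_C]=2\ell(C)$.
\end{proposition}

\begin{proof}
If $u$ is constant on each $C\cap Y$, extend $u|_C$ to each $Y$ by that constant.
By Lemma~\ref{lem-paste} the extension $v$ is in $\Alg$ and
$\partial v=\one_C\partial u$.

Conversely, suppose $\one_C\partial u\in P\Hil$. By~\eqref{eq-cut} we may replace
$u$ by the $h\in H_n$ with the same values on $V_n$. Now $\partial\Alg$ is the
orthogonal sum of the finite dimensional space $\partial H_n$ and the space of all
$\partial w$ with $w\in\Alg$ vanishing on $V_n$. For such $w$ we have
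$\langle\one_C\partial h,\partial w\rangle=\E(h,\one_Cw)=0$, by~\eqref{eq-cut} and
(R2). This shows that
\begin{equation}\label{eq-proj}
  P(\one_C\partial h)\in\partial H_n\qquad\text{for every }h\in H_n.
\end{equation}
In our case, then, $\one_C\partial h=\partial g$ with $g\in H_n\subset\Alg$. By
Lemma~\ref{lem-const}, $h-g$ is constant on $C$, while $g$ is constant on every
other $n$-cell and hence on every $Y$. So $h$ is constant on each $C\cap Y$.

Functions in $\Alg$ take arbitrary values on $V_n$, so we have shown that the
kernel of $u\mapsto P^\perp\one_C\partial u$ has codimension $\ell(C)$ in $\Alg$.
As $\partial\Alg$ is dense in $P\Hil$, the operator $T=P^\perp\one_CP$ has rank
$\ell(C)$. With respect to $P\Hil\oplus P^\perp\Hil$,
\[
  [F,\one_C]=2\begin{pmatrix}0&T^*\\-T&0\end{pmatrix},
\]
which has rank $2\ell(C)$.
\end{proof}

For instance, a $1$-cell of the Sierpi\'nski gasket meets the connected union of
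the other two $1$-cells in two points, so its commutator has rank $2$.

\subsection*{Trees and the Fredholm module}
We use two classical facts~\cite[Chapter~VIII]{Nadler}. A continuum that is, for
every $\varepsilon>0$, a finite union of subcontinua of diameter less than
$\varepsilon$ is locally connected; and a locally connected continuum is arcwise
connected. By (C2) and (C3) they apply to every connected union of $n$-cells,
including $X$.

\begin{lemma}\label{lem-tree}
$X$ is a tree if and only if $\ell(C)=0$ for every cell $C$.
\end{lemma}

\begin{proof}
If $\ell(C)>0$, some $Y$ contains an arc joining two distinct points of the finite
set $C\cap Y$. Stop this arc at its first return to $C$, and join its endpoints by
an arc in $C$. The result is a simple closed curve.

Conversely, let $\gamma\subset X$ be a simple closed curve, and choose $n$ so that
no $n$-cell contains $\gamma$. As $\gamma$ is infinite, some $n$-cell $C$ contains
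at least two of its points. A component of $\gamma\setminus C$ is then an open arc
with two distinct endpoints in $C$. Its closure is a connected subset of the
closed set $D$, so lies in a single $Y$. Hence $\ell(C)>0$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ be a finitely ramified set with a resistance form satisfying
Assumption~\ref{assump}. Then $(\Hil,F)$ is a Fredholm module over $C(X)$, and the
following are equivalent:
\begin{enumerate}
\item $X$ is a tree;
\item $(\Hil,F)$ is trivial;
\item $P^\perp\Hil=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $a\in C(X)$, choose a point $x_C$ in each $n$-cell $C$ and put
$a_n=\sum_Ca(x_C)\one_C$. Outside the finite set $V_n$ we have
$|a-a_n|\leq\max_C\Osc_C(a)$, which tends to $0$ by (C3). So $[F,a_n]\to[F,a]$ in
norm. Each $[F,a_n]$ has finite rank by Proposition~\ref{prop-rank}, and therefore
$[F,a]$ is compact.

If (1) holds then every $\ell(C)$ is zero by Lemma~\ref{lem-tree}, so
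$[F,a_n]=0$, and (2) follows. If (2) holds then $P$ commutes with $C(X)$, so
$P\Hil$ contains $a\,\partial u$ for all $a,u\in\Alg$. These elements span a dense
subspace of $\Hil$, which gives (3). If (3) holds then $F=I$, so every $\ell(C)$
is zero by Proposition~\ref{prop-rank}, and Lemma~\ref{lem-tree} gives (1).
\end{proof}

\begin{remark}
As noted in~\cite{IRT}, (1) is also equivalent to $X$ being simply connected.
Indeed, dendrites are contractible. If $X$ is not a tree, the proof of
Lemma~\ref{lem-tree} gives a closed curve made of an arc in a cell $C$ and an arc
in $D$, with common endpoints $x\neq y$. Take $\varphi\in C(X)$ equal to $0$ at
$x$ and to $1$ on the rest of $C\cap D$. The circle valued map equal to
$e^{i\pi\varphi}$ on $C$ and $e^{-i\pi\varphi}$ on $D$ is continuous and winds once
along this curve.
\end{remark}

The Hodge decomposition of~\cite[Theorem~5.6 and Corollary~5.7]{IRT} was not used
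above, but it follows at once from~\eqref{eq-proj}. Let $\Hil_n$ be the span of
the elements $\one_C\partial h$, with $C$ an $n$-cell and $h\in H_n$.

\begin{corollary}\label{cor-hodge}
We have $\Hil_n=\partial H_n\oplus(\Hil_n\cap P^\perp\Hil)$. The unions over $n$
of the two summands are dense in $P\Hil$ and $P^\perp\Hil$ respectively.
\end{corollary}

\begin{proof}
By~\eqref{eq-proj} and $\sum_C\one_C=I$ we have
$P\Hil_n\subset\partial H_n\subset\Hil_n$, which gives the decomposition. For
$a,u\in\Alg$, let $a_n$ be as in the last proof and let $h_n\in H_n$ agree with
$u$ on $V_n$. The elements $a_n\partial h_n\in\Hil_n$ converge to $a\,\partial u$,
so $\bigcup_n\Hil_n$ is dense in $\Hil$. Now apply $P$ and $P^\perp$.
\end{proof}

\appendix
\section{Construction of the energy measures}\label{app}

We verify the standard facts used to define $\Hil$, without reference to a measure
on $X$ or to the resistance metric. By (R1), $\Alg$ is an algebra. Two distinct
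points of $X$ lie in disjoint $n$-cells $C,C'$ for some $n$. Take $h\in H_n$ equal
to $1$ on $C\cap V_n$ and $0$ on $C'\cap V_n$, and redefine it to be $1$ on $C$
and $0$ on $C'$. The new function is in $\Alg$ by the first assertion of
Lemma~\ref{lem-paste}, whose proof does not involve $\Hil$. So $\Alg$ is dense in
$C(X)$ by the Stone--Weierstrass theorem.

For $u,v\in\Alg$ consider the measures
\[
  \nu^n_{u,v}=\frac12\sum_{x,y\in V_n}
  c^n_{xy}\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)\delta_x .
\]
They have total variation at most $\E(u)^{1/2}\E(v)^{1/2}$ and
satisfy~\eqref{eq-measure} with $\E_n$ in place of $\E$. By density of $\Alg$ they
converge weakly to a measure $\nu_{u,v}$ satisfying~\eqref{eq-measure}, and
$\nu_{u,u}\geq0$. Finally, by Assumption~\ref{assump}(1) the total variation of
$\nu^n_{uv,w}-u\,\nu^n_{v,w}-v\,\nu^n_{u,w}$ is at most
$\max_C\Osc_C(u)\,\E(v)^{1/2}\E(w)^{1/2}$, the maximum being over $n$-cells. This
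tends to $0$, which proves the Leibniz rule for the energy measures.

\begin{thebibliography}{99}

\bibitem{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis on
Wiener space}, de Gruyter Studies in Mathematics 14, de Gruyter, Berlin, 1991.

\bibitem{CS03} F.~Cipriani and J.-L.~Sauvageot, \emph{Derivations as square roots
of Dirichlet forms}, J. Funct. Anal. \textbf{201} (2003), 78--120.

\bibitem{CS09} F.~Cipriani and J.-L.~Sauvageot, \emph{Fredholm modules on p.c.f.\
self-similar fractals and their conformal geometry}, Comm. Math. Phys.
\textbf{286} (2009), 541--558; arXiv:0707.0840.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, de Gruyter Studies in Mathematics 19, de Gruyter,
Berlin, 1994.

\bibitem{HR} M.~Hinz and L.~Rogers, \emph{Magnetic fields on resistance spaces},
J. Fractal Geom. \textbf{3} (2016), 75--93; arXiv:1501.01100.

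\bibitem{HT} M.~Hinz and A.~Teplyaev, \emph{Local Dirichlet forms, Hodge theory,
and the Navier--Stokes equations on topologically one-dimensional fractals},
Trans. Amer. Math. Soc. \textbf{367} (2015), 1347--1380; arXiv:1206.6644.

\bibitem{IRT} M.~Ionescu, L.~G.~Rogers and A.~Teplyaev, \emph{Derivations and
Dirichlet forms on fractals}, J. Funct. Anal. \textbf{263} (2012), 2141--2169;
arXiv:1106.1450. Statement numbers refer to the arXiv version.

\bibitem{Ki01} J.~Kigami, \emph{Analysis on fractals}, Cambridge Tracts in
Mathematics 143, Cambridge University Press, Cambridge, 2001.

\bibitem{Ki03} J.~Kigami, \emph{Harmonic analysis for resistance forms},
J. Funct. Anal. \textbf{204} (2003), 399--444.

\bibitem{LeJan} Y.~Le~Jan, \emph{Mesures associ\'ees \`a une forme de Dirichlet.
Applications}, Bull. Soc. Math. France \textbf{106} (1978), 61--112.

\bibitem{Nadler} S.~B.~Nadler, Jr., \emph{Continuum theory: an introduction},
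Monographs and Textbooks in Pure and Applied Mathematics 158, Marcel Dekker,
New York, 1992.

\bibitem{T08} A.~Teplyaev, \emph{Harmonic coordinates on fractals with finitely
ramified cell structure}, Canad. J. Math. \textbf{60} (2008), 457--480;
arXiv:math/0506261.

\end{thebibliography}

\end{document}
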